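# Three colours characterize the strong boxdot property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeřábek proved the boxdot conjecture by showing that every normal extension of **T** satisfying a frame-doubling condition has the strong boxdot property. We replace this sufficient condition by a necessary and sufficient one, valid for all normal extensions of **T**: closure under a three-colouring rule. Three colours cannot be reduced to two, so the doubling condition is not necessary. We also answer Jeřábek's question whether the boxdot property implies the strong boxdot property. It does for all Kripke-complete logics and for all extensions of **S4**, but not in general.

## 1. Introduction

A *logic* is a normal monomodal logic. The boxdot translation fixes variables, commutes with Boolean connectives, and satisfies
$$(\Diamond\varphi)^\boxdot=\varphi^\boxdot\vee\Diamond\varphi^\boxdot .$$
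For a logic $L$, put $L^\circ=\{\varphi:\varphi^\boxdot\in L\}$. This is a logic containing **T**. Following Jeřábek [7], a logic $L_0\supseteq\mathbf T$ has

- the *boxdot property* (BDP) if $L^\circ=L_0$ implies $L\subseteq L_0$, for every logic $L$;
- the *strong boxdot property* (SBDP) if $L^\circ\subseteq L_0$ implies $L\subseteq L_0$, for every logic $L$.

### Previous results

French and Humberstone [4] conjectured that **T** has the BDP. They and Steinsvold [12] proved special cases, and Jeřábek [7] proved the conjecture in the following general form.

The *double* $2F$ of a general frame $F=(W,R,A)$ has universe $W\times\{0,1\}$. A point $(w,a)$ sees $(v,b)$ iff $wRv$, and a set is admissible iff both its slices are in $A$. Consider the condition

> **(D)** $L_0$ is complete for a class of general frames whose doubles validate $L_0$.

The main theorem of [7] says that (D) implies the SBDP. For extensions of **S4** with the finite model property, [7] also sketches a proof that the BDP, the SBDP, (D), and being a least modal companion are equivalent. It leaves open whether (D) is necessary in general, and whether the BDP and the SBDP are equivalent.

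To my knowledge these are still the strongest results on the two properties. The later papers [5, 13] treat cases of the original conjecture.

### New results

For distinct variables $q,r$, let $c_0=q$, $c_1=\neg q\wedge r$ and $c_2=\neg q\wedge\neg r$. Put
$$h_2(\psi)=\psi\to\Diamond(\psi\wedge q)\wedge\Diamond(\psi\wedge\neg q),\qquad
h_3(\psi)=\psi\to\bigwedge_{i<3}\Diamond(\psi\wedge\neg c_i).$$
Write $\Box^{\le n}\alpha=\bigwedge_{i\le n}\Box^i\alpha$. For $k=2,3$, the *$k$-colouring rule* is:

> **(C$_k$)** From $\Box^{\le n}h_k(\psi)\to\varphi$ infer $\varphi$, provided that $q,r$ occur in neither $\varphi$ nor $\psi$.

Call a reflexive general frame *crowded* if every admissible set $X$ can be split into finitely many admissible pieces so that each point of $X$ sees a point in another piece.

**Theorem 1.** *For every logic $L_0\supseteq\mathbf T$, the following are equivalent.*

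*(a) $L_0$ has the SBDP.*

*(b) $L_0$ is closed under* (C$_3$).

*(c) $L_0$ is the logic of a class of crowded frames.*

We shall see that (D) implies closure under (C$_2$), which implies closure under (C$_3$). Thus Theorem 1 contains Jeřábek's theorem.

Let $F^\bullet$ be the result of deleting all loops from $F$, and put $\mathcal C^\bullet=\{F^\bullet:F\in\mathcal C\}$.

**Theorem 2.** *Let $L_0=\operatorname{Log}\mathcal C$ for a class $\mathcal C$ of reflexive Kripke frames. Then $L_0$ has the BDP iff it has the SBDP iff $\operatorname{Log}\mathcal C^\bullet\subseteq L_0$.*

**Theorem 3.** *Some extension of* **T** *with the finite model property has the SBDP but is not closed under* (C$_2$). *In particular, it does not satisfy* (D).

**Theorem 4.** *Some extension of* **T** *has the BDP but not the SBDP.*

**Theorem 5.** *For every logic $L_0\supseteq\mathbf{S4}$, the following are equivalent: the BDP; the SBDP; closure under* (C$_2$)*; condition* (D)*; being the least modal companion of a superintuitionistic logic.*

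Theorem 5 removes the finite model hypothesis from the characterization in [7]. We do not characterize the weaker property BDP for logics that are neither Kripke complete nor extensions of **S4**.

The implication (c)⇒(a) in Theorem 1 adapts Jeřábek's argument. The main new step is the construction proving (a)⇒(b).

## 2. Preliminaries

We take $\Diamond$ as primitive. The inconsistent logic satisfies all the conditions above, so we disregard it. A *frame* is a general frame $(W,R,A)$, and a Kripke frame is one in which every set is admissible. We write $\Diamond X$ for the set of points that see a point of $X$, and $[\varphi]$ for the truth set of $\varphi$ in a model.

We use two standard facts about global consequence $\vdash_L$; see [3].

- *Deduction theorem.* $H\vdash_L\varphi$ iff $\Box^{\le n}\bigwedge H_0\to\varphi\in L$ for some $n$ and some finite $H_0\subseteq H$.
- *Canonical frames.* The maximal consistent sets containing all global $L$-consequences of $H$ form a descriptive $L$-frame $F_L(H)$. Its admissible sets are the truth sets of formulas under the canonical valuation, so there are countably many of them. Under this valuation, $\varphi$ is true everywhere iff $H\vdash_L\varphi$. The frame is reflexive if $L\supseteq\mathbf T$, and transitive if $L\supseteq\mathbf{S4}$. The logic of $F_L(\varnothing)$ is $L$.

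Note also that $(\Box^{\le n}\eta)^\boxdot$ is equivalent in **K** to $\Box^{\le n}\eta^\boxdot$.

A *partition* of a frame is a finite partition of $W$ into admissible, possibly empty, blocks. For a partition $P$, write $wR_Pv$ if $wRv$ and $w,v$ lie in different blocks. The corresponding operator
$$\Diamond_PX=\bigcup_{C\in P}\bigl(C\cap\Diamond(X\setminus C)\bigr)$$
preserves admissibility. Refining $P$ enlarges $R_P$. If $R$ is reflexive and $X$ is a union of blocks of $P$, then
$$X\cup\Diamond_PX=\Diamond X.\tag{1}$$
A reflexive frame is crowded iff for each admissible $X$ there is a partition $P$ with $X\subseteq\Diamond_PX$.

In a reflexive model, let $Q=\{[c_0],[c_1],[c_2]\}$. Then
$$w\models h_3(\psi)\quad\text{iff}\quad w\notin[\psi]\ \text{ or }\ w\in\Diamond_Q[\psi].\tag{2}$$
Every partition into three blocks arises in this way from an admissible valuation of $q,r$.

The next lemma colours greedily in two directions; compare the proof of [8, Theorem 1].

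**Lemma 6.** *For every admissible $X$ and every partition $P$, there is a partition $Q$ into three blocks such that $X\cap\Diamond_PX\subseteq\Diamond_QX$.*

*Proof.* Let $X_1,\dots,X_m$ be the intersections of the blocks of $P$ with $X$. If $w\in X_i$ sees $v\in X_j$, call $v$ a *higher* successor of $w$ when $j>i$, and a *lower* successor when $j<i$. Let $U$ be the set of points of $X$ with a higher successor, and let $V=X\setminus U$. Both sets are admissible.

By downward recursion on the block index, put a point of $U$ into $U'$ iff it has no higher successor in $U'$. By upward recursion, put a point of $V$ into $V'$ iff it has no lower successor in $V'$. These sets are admissible, since
$$U'\cap X_i=(U\cap X_i)\setminus\Diamond\bigcup_{j>i}(U'\cap X_j),$$
and similarly for $V'$. Let $Q=\{U',V',W\setminus(U'\cup V')\}$.

Take $w\in X\cap\Diamond_PX$. If $w\in U'$, it has a higher successor, which is outside $U'$. If $w\in V'$, it has no higher successor, so it has a lower one, which is outside $V'$. Otherwise $w$ lies in the third block and sees a point of $U'$ or of $V'$. In each case $w\in\Diamond_QX$. ∎

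The following observation comes from the proof of the main theorem of [7].

**Lemma 7.** *Suppose that $\varphi\in L$, and that $H\vdash_L\psi^\boxdot\to\Diamond\psi^\boxdot$ for every subformula $\Diamond\psi$ of $\varphi$. Then $H\vdash_L\varphi^\boxdot$.*

*Proof.* We show $H\vdash_L\sigma\leftrightarrow\sigma^\boxdot$ by induction on subformulas $\sigma$ of $\varphi$. Only the case $\sigma=\Diamond\psi$ needs comment. The induction hypothesis gives $H\vdash_L\Diamond\psi\leftrightarrow\Diamond\psi^\boxdot$, and the assumption gives $H\vdash_L\Diamond\psi^\boxdot\leftrightarrow(\psi^\boxdot\vee\Diamond\psi^\boxdot)$. ∎

**Lemma 8.** *For $L_0\supseteq\mathbf T$, condition* (D) *implies closure under* (C$_2$)*, which implies closure under* (C$_3$).

*Proof.* Assume (D), and let $\varphi\notin L_0$. Refute $\varphi$ on a frame $F$ with $2F\models L_0$. Pull the valuation back along the projection $2F\to F$, which is a p-morphism, and reinterpret $q$ as $W\times\{1\}$. The two copies of a point agree on every formula $\psi$ not containing $q$. Since $\psi\to\Diamond\psi$ is valid, $h_2(\psi)$ is true everywhere. Thus no premise of (C$_2$) with conclusion $\varphi$ belongs to $L_0$.

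For the second implication, substituting $\top$ for $r$ turns $h_3(\psi)$ into a formula equivalent to $h_2(\psi)$. ∎

## 3. Proof of Theorem 1

### (c) implies (a)

Let $L^\circ\subseteq L_0$ and $\varphi\in L$. Let $\eta$ be the conjunction of the formulas $h_3(\psi)$ over all subformulas $\Diamond\psi$ of $\varphi$, each written with its own pair of fresh variables. The translation of $h_3(\psi)$ is
$$\psi^\boxdot\to\bigwedge_{i<3}\bigl((\psi^\boxdot\wedge\neg c_i)\vee\Diamond(\psi^\boxdot\wedge\neg c_i)\bigr).$$
Since $c_0\vee c_1\vee c_2$ is a tautology, this implies $\psi^\boxdot\to\Diamond\psi^\boxdot$ in **K**. Lemma 7 gives $\eta^\boxdot\vdash_L\varphi^\boxdot$. Hence, for some $n$,
$$\Box^{\le n}\eta\to\varphi\in L^\circ\subseteq L_0.$$

By Lemma 6 and (2), any valuation of the variables of $\varphi$ on a crowded frame extends to one that makes $\eta$ true everywhere. So $\varphi$ is valid in all crowded $L_0$-frames, and (c) gives $\varphi\in L_0$.

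### (b) implies (c)

Let $\varphi\notin L_0$, and enumerate all formulas as $\psi_0,\psi_1,\dots$. Let $\eta_m$ be $h_3(\psi_m)$, written with a pair of variables that do not occur in $\varphi,\psi_m,\eta_0,\dots,\eta_{m-1}$.

If $\eta_0,\dots,\eta_m\vdash_{L_0}\varphi$, then for some $n$,
$$\Box^{\le n}\eta_m\to\Bigl(\Box^{\le n}\bigwedge_{j<m}\eta_j\to\varphi\Bigr)\in L_0.$$
Rule (C$_3$) then gives $\eta_0,\dots,\eta_{m-1}\vdash_{L_0}\varphi$. Repeating this step would yield $\varphi\in L_0$.

Therefore $H=\{\eta_m:m<\omega\}$ does not globally entail $\varphi$, and the $L_0$-frame $F_{L_0}(H)$ refutes $\varphi$. Each of its admissible sets is some $[\psi_m]$, so it is crowded by (2).

### (a) implies (b)

Let $F=(W,R,A)$ be $F_{L_0}(\varnothing)$. Deleting loops from $F$ may destroy the closure of $A$ under the modal operator. Instead, we attach to each point a sequence of irreflexive approximations to it.

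**Step 1: the frames $G_s$.** Since $A$ is countable, there are partitions $P_0,P_1,\dots$, each refining the previous one, such that every admissible set is a union of blocks of some $P_i$. Write $R_i=R_{P_i}$ and $\Diamond_i=\Diamond_{P_i}$. Put $R_\omega=R$ and $\Diamond_\omega=\Diamond$. Then $R_j\subseteq R_i$ for $j\le i\le\omega$.

For $s<\omega$, let $I_s=\{i:s\le i\le\omega\}$. The frame $G_s$ has universe $W\times I_s$ and relation
$$(w,i)\,S\,(v,j)\quad\text{iff}\quad(j=\omega\text{ and }wR_iv)\ \text{ or }\ (v=w\text{ and }j<i).$$
For $Y\subseteq W\times I_s$, let $Y_i=\{w:(w,i)\in Y\}$. Declare $Y$ admissible if every $Y_i$ is in $A$ and $Y_i=Y_\omega$ for all but finitely many $i$.

These sets form a Boolean algebra. The diamond of $S$ is given by
$$(\Diamond^SY)_i=\Diamond_iY_\omega\cup\bigcup_{s\le j<i}Y_j.\tag{3}$$
Let $Y$ be admissible. It has only finitely many distinct slices, so every set (3) is in $A$. Put $Z=\bigcup_{s\le j<\omega}Y_j$, and note that $Z\supseteq Y_\omega$. For all large finite $i$, the union over $j$ in (3) equals $Z$, and $Y_\omega$ is a union of blocks of $P_i$. For such $i$, equation (1) gives
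$$(\Diamond^SY)_i=\Diamond_iY_\omega\cup Z=\Diamond Y_\omega\cup Z=(\Diamond^SY)_\omega .$$
Thus $G_s$ is a frame. Let $L=\operatorname{Log}\{G_s:s<\omega\}$.

**Step 2: $L^\circ\subseteq L_0$.** Let $\chi\notin L_0$, and fix a valuation on $F$ refuting $\chi$. Choose $s$ so that the truth set of each subformula of $\chi$ is a union of blocks of $P_s$. If $X$ is such a truth set and $Y=X\times I_s$, then (1) and (3) give
$$Y\cup\Diamond^SY=(\Diamond X)\times I_s .$$
Interpret each variable $p$ in $G_s$ as $[p]\times I_s$. By induction, $\sigma^\boxdot$ has truth set $[\sigma]\times I_s$ for every subformula $\sigma$ of $\chi$. Hence $\chi^\boxdot\notin L$.

The SBDP now gives $L\subseteq L_0$.

**Step 3: extracting a colouring.** Fix $\varphi\notin L_0$, a formula $\psi$, a number $n$, and variables $q,r$ not in $\varphi,\psi$. We must refute $\Box^{\le n}h_3(\psi)\to\varphi$ on $F$.

Let $\Sigma$ be the set of subformulas of $\neg\varphi$ and of $\psi$, and let $d$ be their greatest modal depth. Put
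$$m=n+d+1,\qquad\rho=\bigwedge_{\sigma\in\Sigma}(\sigma\to\Diamond\sigma).$$
Since $\rho\in\mathbf T$, the formula $\Box^{\le m+2}\rho\to\varphi$ is not in $L_0$, and hence not in $L$. So there are a model $N$ on some $G_s$ and a point $x$ such that $\varphi$ is false at $x$ and $\rho$ holds at all points within $m+2$ steps of $x$.

We use the following observation.

> (∗) Let $i\in I_s$ be finite, and suppose that $\rho$ holds at $(w,j)$ for $s\le j\le i$. If $\sigma\in\Sigma$ holds at $(w,i)$, then $\sigma$ holds at some $(v,\omega)$ with $wR_iv$.

To prove it, take the least $j$ such that $\sigma$ holds at $(w,j)$. By $\rho$, some successor of $(w,j)$ satisfies $\sigma$. By minimality of $j$, this successor has the form $(v,\omega)$ with $wR_jv$. Since $j\le i$, we have $wR_iv$.

If $x$ has finite second coordinate, apply (∗) to $x$ and $\neg\varphi$. Thus in either case $\varphi$ is false at a point $(w_0,\omega)$ within one step of $x$. Let $\ell(w)$ be the $R$-distance from $w_0$ to $w$. If $\ell(w)\le m$, every point $(w,j)$ is within $m+2$ steps of $x$, so (∗) applies to $w$ for every finite $i\in I_s$.

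Define a model $M$ on $F$ by $[p]^M=([p]^N)_\omega$. We claim that, for $\sigma\in\Sigma$ and $\ell(w)+\operatorname{depth}(\sigma)\le m$,
$$M,w\models\sigma\quad\text{iff}\quad N,(w,\omega)\models\sigma.\tag{4}$$
The proof is by induction on $\sigma$, and only the case $\sigma=\Diamond\sigma'$ needs comment. The successors of $(w,\omega)$ are the points $(v,\omega)$ with $wRv$ and the points $(w,i)$ with $i$ finite. By (∗), if one of the latter satisfies $\sigma'$, then so does one of the former. The induction hypothesis applies to the former. This proves (4), and in particular $M,w_0\not\models\varphi$.

The set $[\psi]^N$ is admissible, so we can fix a finite $i\in I_s$ with $([\psi]^N)_i=([\psi]^N)_\omega$. Suppose that $\ell(w)\le n$ and $M,w\models\psi$. By (4), $\psi$ holds at $(w,\omega)$, and hence at $(w,i)$. By (∗), it holds at some $(v,\omega)$ with $wR_iv$. Since $\ell(v)\le n+1$, equation (4) gives $M,v\models\psi$. Thus $w\in\Diamond_{P_i}[\psi]^M$.

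Apply Lemma 6 to $[\psi]^M$ and $P_i$, and reinterpret $q,r$ according to the resulting partition. By (2), $h_3(\psi)$ holds at all points within $n$ steps of $w_0$. Hence $\Box^{\le n}h_3(\psi)\to\varphi$ is false at $w_0$, and does not belong to $L_0$. ∎

**Remark.** A reflexive descriptive frame is crowded iff every point lies in the topological closure of the set of its other successors. Necessity is immediate. For sufficiency, each point of an admissible set $X$ lies in $\Diamond_PX$ for some two-block partition $P$. By compactness, finitely many such partitions suffice, and we take their common refinement. The frames constructed in (b)⇒(c) are descriptive, so condition (c) may also be read in this topological form.

## 4. Proof of Theorem 2

Let $\Diamond^\bullet X$ be the set of points that see a point of $X$ other than themselves. We always have $\Diamond_PX\subseteq\Diamond^\bullet X$. Call a reflexive frame *tame* if for every admissible $X$ there is a partition $P$ with $\Diamond_PX=\Diamond^\bullet X$. If $F$ is tame, then $F^\bullet$, with the same admissible sets, is a frame.

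**Proposition 9.** *Let $L_0=\operatorname{Log}\mathcal C$ for a class $\mathcal C$ of tame frames. Then $L_0$ has the BDP iff it has the SBDP iff $\operatorname{Log}\mathcal C^\bullet\subseteq L_0$.*

*Proof.* The SBDP implies the BDP. Since $F^\bullet\models\chi^\boxdot$ iff $F\models\chi$, we have $(\operatorname{Log}\mathcal C^\bullet)^\circ=L_0$. So the BDP implies the inclusion.

Assume the inclusion. By Theorem 1, it suffices to prove closure under (C$_3$). Take $\varphi,\psi,n,\Sigma,m,\rho$ as in Step 3 above. The formula $\Box^{\le m}\rho\to\varphi$ is not in $L_0$, so it is false at a point $w_0$ of a model $N$ on $F^\bullet$, for some $F\in\mathcal C$. Let $M$ be the model on $F$ with the same valuation, and let $\ell$ denote distance from $w_0$.

By induction, $M$ and $N$ agree on $\sigma\in\Sigma$ at $w$ whenever $\ell(w)+\operatorname{depth}(\sigma)\le m$. Indeed, the only additional successor of $w$ in $M$ is $w$ itself. If it is a witness for a diamond formula, then $\rho$ supplies another witness.

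It follows that $M,w_0\not\models\varphi$. By $\rho$ again, every $w\in[\psi]^M$ with $\ell(w)\le n$ lies in $\Diamond^\bullet[\psi]^M$, which equals $\Diamond_P[\psi]^M$ for some $P$. Lemma 6 and (2) now give a refutation of $\Box^{\le n}h_3(\psi)\to\varphi$ on $F$. ∎

It remains to show that reflexive Kripke frames are tame. This is the classical argument of de Bruijn and Erdős [2].

Given $X$, choose for each $w\in\Diamond^\bullet X$ a successor $f(w)\in X\setminus\{w\}$. Consider the graph on $W$ with edges $\{w,f(w)\}$. Every nonempty finite subgraph has at most as many edges as vertices, and hence has a vertex of degree at most two. By induction, all finite subgraphs are 3-colourable. By compactness, so is the whole graph. The colour classes form a partition $P$ with $\Diamond_PX=\Diamond^\bullet X$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

Call a finite loopless digraph *odd* if it has no directed cycle of even length. Cycles have no repeated vertices, and cycles of length two count. The use of such digraphs to obstruct two-colourings is suggested by Thomassen's odd digraphs of large minimum outdegree [14]. We need a version compatible with p-morphisms.

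**Lemma 10.** *For every odd digraph $D$, there is an odd digraph $D'$ with a p-morphism onto the reflexive closure $D^\circ$ of $D$.*

*Proof.* Call a nonempty walk $x_0\dots x_m$ in $D^\circ$ *good* if there are no $j<l$ such that $x_j=x_l$ and $l-j$ is odd and at least 3.

There are only finitely many good walks. Otherwise König's lemma gives an infinite walk all of whose initial segments are good. Delete an initial segment so that every vertex that still occurs does so infinitely often. A vertex occurring at positions of both parities would then have two occurrences at odd distance at least 3. So equal entries are always at even distance. A closest pair of equal entries therefore bounds an even cycle of $D$, a contradiction.

The vertices of $D'$ are the good walks. For each good walk $u=x_0\dots x_m$ and each $D^\circ$-successor $y$ of $x_m$, add one edge as follows.

- If $uy$ is good, add a *forward* edge from $u$ to $uy$.
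- Otherwise choose $j$ such that $x_j=y$ and $m+1-j$ is odd and at least 3. Add a *back* edge from $u$ to $x_0\dots x_j$.

There are no loops. The map sending a walk to its last vertex is a p-morphism onto $D^\circ$.

Consider a cycle in $D'$, and follow it from a vertex $u$ that is a walk of least length on the cycle. It uses forward edges until its first back edge. That edge leads to a prefix of the current walk that is at least as long as $u$, hence to a vertex already visited. This vertex must be $u$. So the cycle has length $m+1-j$ in the notation above, which is odd. ∎

For an odd digraph $D$ and $k\ge1$, let $F(D,k)$ be obtained from $D^\circ$ by adding $k$ *hubs*, each of which sees, and is seen by, every point. Let $\mathcal C$ be the class of these finite reflexive frames, and let $L_0=\operatorname{Log}\mathcal C$.

Extend the map of Lemma 10 by a two-to-one map on hubs. This gives a p-morphism from $F(D',2k)^\bullet$ onto $F(D,k)$; the loop at a hub lifts to the edges between its two preimages. Hence $\operatorname{Log}\mathcal C^\bullet\subseteq L_0$, and $L_0$ has the SBDP by Theorem 2.

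Next we show that
$$\Box^{\le2}h_2(\Box p)\to(\Diamond\Box p\to p)\in L_0.$$
Suppose that this formula is false at $w$ in a model on $F(D,k)$. Every point is within two steps of $w$, so $h_2(\Box p)$ holds everywhere. The set $X=[\Box p]$ is nonempty. It contains no hub, because $p$ is false at $w$. Each point of $X$ has a successor in $X$ with the opposite value of $q$. Following such successors produces a cycle in $D$ along which $q$ alternates. This cycle is even, a contradiction.

However, $\Diamond\Box p\to p\notin L_0$: let $D$ be a single edge from $x$ to $y$, and make $p$ false only at $x$. Thus $L_0$ is not closed under (C$_2$). By Lemma 8, it does not satisfy (D). ∎

## 6. Proof of Theorem 4

We modify Makinson's recession frame [10], in the veiled form used by Blok [1], by replacing each point with an infinite cluster.

Let $W=\omega\times\omega$, and call $m$ the *level* of $(m,i)$. Put
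$$(m,i)\,R\,(n,j)\quad\text{iff}\quad n\ge m-1.$$
Let $W_n$ be the set of points of level at least $n$. A set is admissible if it contains some $W_n$ or is disjoint from some $W_n$. These sets form a Boolean algebra. If $X\supseteq W_n$, then $\Diamond X=W$. If $X\cap W_n=\varnothing$, then $\Diamond X\cap W_{n+1}=\varnothing$. So we obtain a reflexive frame $F$. Let $L_0=\operatorname{Log}F$.

**$L_0$ does not have the SBDP.** Under any valuation, $q$ and $r$ are constant on some $W_n$. Then $h_3(\top)$ is false throughout $W_{n+1}$, and every point sees a point of $W_{n+1}$. Thus $\Box^{\le1}h_3(\top)\to\bot\in L_0$, whereas $\bot\notin L_0$. Theorem 1 applies.

**$L_0$ has the BDP.** Let $L^\circ=L_0$. We first show that
$$\Diamond\top\to\Box\Diamond\top\in L.\tag{5}$$
The formula
$$\mu=\bigl(\neg p\wedge\Diamond\Box p\bigr)\to\Diamond(p\wedge\neg\Box p)$$
is valid in $F$. Indeed, suppose that its antecedent holds at $w$. Then $p$ holds throughout some $W_n$, so there is a greatest level $k$ containing a point where $p$ fails. This level is at least that of $w$. The points of level $k+1$ are therefore successors of $w$, and they satisfy $p\wedge\neg\Box p$.

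Hence $\mu^\boxdot\in L$. Substitute $\Box\bot$ for $p$ in $\mu^\boxdot$. In **K**, the formula $\Box\bot\wedge\Box\Box\bot$ is equivalent to $\Box\bot$. So the antecedent becomes equivalent to $\Diamond\top\wedge\Diamond\Box\bot$, and the consequent to $\bot$. This proves (5).

Now let $\varphi\in L$, and let $q$ be fresh. Let $\eta$ be the conjunction, over all subformulas $\Diamond\psi$ of $\varphi$, of the formulas
$$\Box\psi\vee h_2(\psi).\tag{6}$$
In **K**, the translation of (6) together with $\Diamond\top$ implies $\psi^\boxdot\to\Diamond\psi^\boxdot$. By Lemma 7, $\{\eta^\boxdot,\Diamond\top\}\vdash_L\varphi^\boxdot$. By (5), $\Diamond\top\to\Box^{\le n}\Diamond\top\in L$ for every $n$. The deduction theorem therefore gives
$$\Box^{\le n}\eta^\boxdot\wedge\Diamond\top\to\varphi^\boxdot\in L$$
for some $n$. Since $(\Diamond q\wedge\Diamond\neg q)^\boxdot$ implies $\Diamond\top$ in **K**, it follows that
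$$\Box^{\le n}\eta\wedge\Diamond q\wedge\Diamond\neg q\to\varphi\ \in\ L^\circ=L_0.\tag{7}$$

Suppose that $\varphi\notin L_0$. Pull a refuting valuation back along $(m,i)\mapsto(m,\lfloor i/2\rfloor)$, which is a p-morphism of $F$ onto itself. In the resulting model, $\varphi$ is false at some point $w$, and $(m,2i)$ and $(m,2i+1)$ agree on all subformulas of $\varphi$. Choose $k$, at least the level of $w$, such that all these subformulas are constant on $W_k$. Interpret $q$ as the admissible set
$$\{(m,2i):m\le k,\ i<\omega\}.$$

At levels at most $k$, each $h_2(\psi)$ in (6) holds. A point of greater level has all its successors in $W_k$, so it satisfies $\Box\psi$ or $\neg\psi$. Thus $\eta$ holds everywhere. Also $w\models\Diamond q\wedge\Diamond\neg q$. This contradicts (7). Hence $L\subseteq L_0$. ∎

## 7. Proof of Theorem 5

**Lemma 11.** *In a reflexive transitive frame, let $X$ be admissible, let $P$ be a partition, and put $E=X\setminus\Diamond_PX$.*

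*(i) Every successor in $X$ of a point of $E$ lies in $E$.*

*(ii) There is an admissible $Y$ such that $E\subseteq Y\subseteq X$ and $X\setminus E\subseteq\Diamond Y\cap\Diamond(X\setminus Y)$.*

*Proof.* A point of $X$ lies in $E$ iff all its successors in $X$ lie in one block. So (i) follows from transitivity.

For (ii), let $Z=X\setminus\Diamond E$, and let $Z_1,\dots,Z_m$ be its intersections with the blocks of $P$. Put
$$Y=E\cup\bigcup_i\Bigl(Z_i\setminus\Diamond\bigcup_{j<i}Z_j\Bigr).$$
A point of $(X\cap\Diamond E)\setminus E$ sees a point of $Y$ and is itself in $X\setminus Y$.

Now let $w\in Z$. All its successors in $X$ lie in $Z$. One with least block index belongs to $Y$. Let $v$ be one with greatest block index. Since $v\notin E$, it sees a point of $Z$ in another block, necessarily of smaller index. Hence $v\in X\setminus Y$. ∎

### 7.1. The BDP implies the SBDP

By Proposition 9, it suffices to prove the next statement. It is an analogue of Kuznetsov's theorem on enriching Heyting algebras [9]; see also [6, 11]. I borrow from that setting the idea of adjoining one element at a time and eliminating it on an open set.

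**Proposition 12.** *Every logic $L_0\supseteq\mathbf{S4}$ is the logic of a tame frame.*

*Proof.* In an **S4**-algebra $B$, say that a pair $(e,y)$ *settles* an element $a$ if
$$e\wedge\Diamond(a\wedge b)\le b\quad\text{for all }b\in B,\tag{8}$$
$$a\wedge\neg e\le\Diamond(a\wedge y)\wedge\Diamond(a\wedge\neg y).\tag{9}$$

*Claim.* If $B$ is countable and $a\in B$, then $a$ is settled in a countable extension $B'$ that satisfies all universal sentences with parameters true in $B$.

Consider the following conditions on unknowns $e,y$: the instances of (8) with $b\in B$, condition (9), and
$$e\le y\le a,\qquad e\le\Box(a\to e).$$
Any finitely many of them can be satisfied in $B$. To see this, represent $B$ by its dual frame, and take a partition $P$ such that each of the finitely many elements $b$ involved is a union of blocks. Apply Lemma 11 with $X=a$, and put $e=E$ and $y=Y$. The required instances of (8) hold because a point of $E$ lies in the same block as all its successors in $a$. The other conditions are the conclusions of the lemma.

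By compactness, all the conditions are satisfied by elements $e,y$ of an elementary extension of $B$. Let $B'$ be the subalgebra generated by $B\cup\{e,y\}$. It is countable and satisfies the required universal sentences. It remains to prove (8) for all elements of $B'$.

Put $o=\Box(a\to e)$, and write $x\equiv x'$ if $x\wedge o=x'\wedge o$. Since $o=\Box o$, this is a congruence on $B'$. From $a\wedge o\le e\le y\le a$ we get $e\equiv y\equiv a$. Hence every $b'\in B'$ is congruent to some $b\in B$. As $e\le o$,
$$e\wedge\Diamond(a\wedge b')\wedge\neg b'=e\wedge\Diamond(a\wedge b)\wedge\neg b=0.$$
This proves the claim.

Start with the Lindenbaum algebra $B_0$ of $L_0$. Use the claim to build a chain $B_0\subseteq B_1\subseteq\cdots$, dovetailing so that each element of its union $B_\omega$ is treated at some stage. The assertion that a given pair settles a given element is universal, so it persists along the chain and holds in $B_\omega$. Identities persist as well. Thus $B_\omega$ has logic $L_0$, and all its elements are settled.

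We check that the dual frame of $B_\omega$ is tame. Let $(e,y)$ settle $a$, and put $P=\{\neg a,\ a\wedge y,\ a\wedge\neg y\}$. Suppose that $w$ sees $v\in a$ with $v\ne w$. Some admissible $b$ contains $v$ but not $w$, so $w\notin e$ by (8). If $w\in a$, then (9) gives $w\in\Diamond_Pa$. If $w\notin a$, then $v$ itself witnesses $w\in\Diamond_Pa$. Hence $\Diamond^\bullet a=\Diamond_Pa$. ∎

### 7.2. Least modal companions

The Gödel translation $g$ commutes with $\wedge,\vee,\bot$ and satisfies $g(x)=\Box x$ and $g(\alpha\to\beta)=\Box(g(\alpha)\to g(\beta))$. The least modal companions are exactly the logics axiomatized over **S4** by Gödel translations [3, §9.6].

Call a modal formula *skeletal* if each occurrence of a variable is immediately preceded by $\Diamond$. After negating its variables, every Gödel translation is equivalent to a skeletal formula. Conversely, after negating its variables, every skeletal formula is equivalent to a Boolean combination of Gödel translations, and its necessitation is equivalent to a single translation. This follows by induction, using conjunctive normal form and
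$$\Box\Bigl(\bigwedge_ig(\alpha_i)\to\bigvee_jg(\beta_j)\Bigr)=g\Bigl(\bigwedge_i\alpha_i\to\bigvee_j\beta_j\Bigr).$$
So the least modal companions are exactly the logics axiomatized over **S4** by skeletal formulas.

**A least modal companion satisfies (D).** As in [7], the point is that doubling does not affect such axioms. Let $F=F_{L_0}(\varnothing)$, and let $\pi:2F\to F$ be the projection. The frame $2F$ is reflexive and transitive. For every admissible $Y$ in $2F$, the set $\pi[Y]$ is admissible, and $\Diamond Y=\pi^{-1}[\Diamond\pi[Y]]$. Since $\pi$ is a p-morphism, every skeletal formula valid in $F$ is valid in $2F$. Hence $2F\models L_0$.

By Lemma 8 and Theorem 1, only the following implication remains.

**An extension $L_0$ of S4 with the SBDP is a least modal companion.** By the proof of Theorem 1, $L_0$ is the logic of a class of transitive crowded frames. In such a frame, every admissible $X$ can be split into any prescribed positive finite number of admissible pieces so that each point of $X$ sees a point of every piece. For two pieces, apply Lemma 11 with $E=\varnothing$. For more, iterate and use transitivity.

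Let $\varphi\in L_0$. We construct a skeletal $\varphi^*\in L_0$ with $\varphi\in\mathbf{S4}\oplus\varphi^*$.

Let $\Diamond\psi_1,\dots,\Diamond\psi_k$ be the diamond subformulas of $\varphi$, and let $x_1,\dots,x_k$ be new variables. Let $\varepsilon$ range over the assignments of $\top,\bot$ to the variables of $\varphi$. For subformulas $\sigma$ of $\varphi$, define $\sigma^\varepsilon$ by $p^\varepsilon=\varepsilon(p)$, $(\Diamond\psi_j)^\varepsilon=\Diamond x_j$, and commutation with Boolean connectives. Put
$$\begin{aligned}
\gamma_\varepsilon&=\bigwedge_j(\psi_j^\varepsilon\to\Diamond x_j),\\
\delta&=\Bigl(\bigvee_\varepsilon\gamma_\varepsilon\Bigr)\wedge\bigwedge_j\Bigl(\Diamond x_j\to\Diamond\bigvee_\varepsilon(\gamma_\varepsilon\wedge\psi_j^\varepsilon)\Bigr),\\
\varphi^*&=\Box\delta\to\bigwedge_\varepsilon(\gamma_\varepsilon\to\varphi^\varepsilon).
\end{aligned}$$
The formula $\varphi^*$ is skeletal.

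*First, $\varphi\in\mathbf{S4}\oplus\varphi^*$.* Take any model on a reflexive frame validating $\varphi^*$, and reinterpret $x_j$ as $[\psi_j]$. If $\varepsilon$ is the assignment realized at $w$, then each $\sigma^\varepsilon$ agrees with $\sigma$ at $w$, and $\gamma_\varepsilon$ holds at $w$ by reflexivity. Hence $\delta$ holds everywhere, and $\varphi^*$ gives $\varphi$ everywhere. Apply this to the canonical frame of $\mathbf{S4}\oplus\varphi^*$.

*Second, $\varphi^*\in L_0$.* Otherwise it is false at a point $w_0$ of a model on a transitive crowded $L_0$-frame. Generated subframes of crowded frames are crowded, so we may assume that $w_0$ sees every point. Then $\delta$ holds everywhere.

Partition the frame according to the truth values of $\Diamond x_1,\dots,\Diamond x_k$. All formulas $\sigma^\varepsilon$ and $\gamma_\varepsilon$ are constant on each block. On each nonempty block $X$, at least one $\gamma_\varepsilon$ holds. Split $X$ as above into pieces indexed by those $\varepsilon$ for which $\gamma_\varepsilon$ holds on $X$. Let $\varepsilon_w$ be the index of the piece containing $w$. Then:

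1. $\gamma_{\varepsilon_w}$ holds at $w$.
2. If $\gamma_\varepsilon$ holds at $w$, then $w$ sees a point $u$ in its own block with $\varepsilon_u=\varepsilon$.

Interpret the variables of $\varphi$ at $w$ according to $\varepsilon_w$. This valuation is admissible. We show by induction on subformulas $\sigma$ of $\varphi$ that
$$w\models\sigma\quad\text{iff}\quad w\models\sigma^{\varepsilon_w}.$$
Only the case $\sigma=\Diamond\psi_j$ needs proof.

Suppose that $w$ sees $v$ and $v\models\psi_j$. The induction hypothesis and property 1 give $v\models\Diamond x_j$. By transitivity, $w\models\Diamond x_j$.

Conversely, suppose that $w\models\Diamond x_j$. By $\delta$, it sees a point $v$ satisfying $\gamma_\varepsilon\wedge\psi_j^\varepsilon$ for some $\varepsilon$. By property 2, $v$ sees a point $u$ in its own block with $\varepsilon_u=\varepsilon$. The induction hypothesis gives $u\models\psi_j$, and so $w\models\Diamond\psi_j$.

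Finally, $w_0$ satisfies $\gamma_\varepsilon\wedge\neg\varphi^\varepsilon$ for some $\varepsilon$. By property 2, some point $u$ in its block has $\varepsilon_u=\varepsilon$. Then $\varphi$ is false at $u$, contradicting $\varphi\in L_0$.

Thus $L_0=\mathbf{S4}\oplus\{\varphi^*:\varphi\in L_0\}$, which completes the proof of Theorem 5. ∎

## References

1. W. J. Blok, The lattice of modal logics: an algebraic investigation, *J. Symbolic Logic* 45 (1980), 221–236.
2. N. G. de Bruijn and P. Erdős, A colour problem for infinite graphs and a problem in the theory of relations, *Indag. Math.* 13 (1951).
3. A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.
4. R. French and L. Humberstone, Partial confirmation of a conjecture on the boxdot translation in modal logic, *Australas. J. Logic* 7 (2009), 56–61.
5. D. R. Gilbert and G. Venturi, Reflexive-insensitive logics, the boxdot translation, and the modal logic of generic absoluteness, *Notre Dame J. Formal Logic* 62 (2021), 269–283.
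6. M. Jibladze and E. Kuznetsov, An explicit Kuznetsov–Muravitsky enrichment, arXiv:2405.13802.
7. E. Jeřábek, Cluster expansion and the boxdot conjecture, *Math. Logic Quarterly* 62 (2016), 608–614; arXiv:1308.0994.
8. S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen and D. R. Wood, Majority colourings of digraphs, *Electron. J. Combin.* 24(2) (2017), P2.25.
9. A. V. Kuznetsov, On the proof-intuitionistic propositional calculus, *Dokl. Akad. Nauk SSSR* 283 (1985).
10. D. Makinson, A normal modal calculus between T and S4 without the finite model property, *J. Symbolic Logic* 34 (1969), 35–38.
11. A. Muravitsky, On one embedding of Heyting algebras, arXiv:1705.02728.
12. C. Steinsvold, The boxdot conjecture and the language of essence and accident, *Australas. J. Logic* (2011).
13. C. Steinsvold, The boxdot conjecture and the generalized McKinsey axiom, *Australas. J. Logic* (2018).
14. C. Thomassen, Even cycles in directed graphs, *European J. Combin.* 6 (1985), 85–89.
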